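\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The bifurcation formula for pencils in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
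The Milnor number of a pencil of reduced plane curve germs satisfies a bifurcation formula, conjectured by Szawlowski and proved by Falla Luza, Fern\'andez-P\'erez, Mar\'in and Rosas. We extend the formula to pencils with arbitrary singularities on a reduced equidimensional analytic germ of any dimension, taking as the Milnor number of a $1$-form the alternating sum of its Segre numbers. We prove that it holds at all base points near the origin if and only if these points have, altogether, finitely many bifurcation values. An example in $\C^3$ shows that no formula in topological terms can hold without this condition. We also compute the dimension of Suwa's universal unfolding of a meromorphic germ in any number of variables, and show that it is a topological invariant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two holomorphic germs $f,g$ vanishing at the origin generate a pencil, with fibers $h_t=f-tg$ for $t\in\C$ and $h_\infty=g$. They also define a foliation, given by $\omega=g\,df-f\,dg$. A basic problem is to recover the invariants of $\omega$ from the singularities of the fibers. For coprime germs on $(\C^2,0)$, Szawlowski \cite{Sz} defined $\mu(f,g)$ as the Milnor number of $\omega$ and conjectured that
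\begin{equation}\label{plane}
\mu(f,g)=\mu_0(fg)+\sum_{t\in\C^*}\big(\mu_0(h_t)-\mu_{\gen}\big),
\end{equation}
where $\mu_{\gen}$ is the Milnor number of a generic fiber. Falla Luza, Fern\'andez-P\'erez, Mar\'in and Rosas \cite[Theorem 4.6]{FFMR} proved this using reduction of singularities and balanced divisors. Analogues for the Tjurina number and the $k$-th Milnor numbers appear in \cite{FGS,FGRS}.

These results concern plane pencils with reduced fibers, the case in which $\omega$ has an isolated zero. In dimension at least three, $\omega$ vanishes along a base locus of positive dimension. There the individual jumps $\mu_0(h_t)-\mu_{\gen}$ have been interpreted as numbers of vanishing cycles of $f/g$ by Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM} and by Siersma and Tib\u{a}r \cite{ST}, but we know of no earlier analogue of \eqref{plane}.

In this paper we consider pencils on a reduced analytic germ $(X,0)$ of pure dimension $n$, with no assumption on the singularities of $X$, of the fibers $X_t=X\cap\{h_t=0\}$, or of the base locus $Z=X\cap\{f=g=0\}$. The \textbf{\textit{Milnor number of the pair}} at $p\in Z$, denoted $\mu_p(f,g)$, is the alternating sum of the Segre numbers of $\omega$. Applied to an exact form $dh$, the same definition gives a number $\mu_p(h)$ which, for smooth $X$, is the reduced Euler characteristic of the Milnor fiber $F_h$, up to sign. Both are the usual Milnor numbers at isolated singularities in $\C^n$. To each fiber we attach its \textbf{\textit{L\^e--Greuel number}}
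\[
\kappa_p(t)=(-1)^{n-1}\big(\chi(F_{h_t})-\chi(F_k\cap X_t)\big).
\]
Here $k$ is any other fiber, and Euler characteristics are weighted by the Euler obstruction if $X$ is singular. The general \textbf{\textit{Bifurcation Formula}} is
\begin{equation}\label{BF}
\mu_p(f,g)=\mu_p(fg)+\sum_{t\in\C^*}\big(\kappa_p(t)-\kappa_{p,\gen}\big).
\end{equation}

Let $\B_p$ be the finite set of $t\in\PP^1$ for which $\mu_p(h_t)$ differs from its generic value. Our main result, Theorem~\ref{main}, says that \emph{formula \eqref{BF} holds for all $p\in Z$ near $0$ if and only if the sets $\B_p$, for $p\in Z$ near $0$, have finite union}. The formula then comes from an identity of normal cones, so there is also one for each Segre number.

The condition is automatic on any surface when $Z=\{0\}$, even if there are non-reduced fibers. It is also automatic in $\C^n$ when $Z$ is an isolated complete intersection singularity (ICIS) of codimension two. If in addition the fibers have isolated singularities, then \eqref{plane} holds word for word in $\C^n$. For an arbitrary pencil the identity of normal cones acquires an explicit residual term (Proposition~\ref{cones}). This term cannot be replaced by a topological one: Example~\ref{nontop} gives two topologically equivalent pencils in $\C^3$ with $\mu_0(f,g)$ equal to $3$ and $5$.

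We also compute the dimension $\nu(f,g)$ of Suwa's universal unfolding of $f/g$ \cite{Suwa}, which was done in \cite{FFMR} for two variables. In $\C^n$, and more generally on an ICIS $X$, we show that
\[
\nu(f,g)=\mu(X)+\mu(Z)+2\mu_{\gen}+\sum_{t\in\PP^1}\big(\mu(X_t)-\mu_{\gen}\big)
\]
whenever $\nu(f,g)$ is finite (Theorem~\ref{suwa}). This is a local analogue of the Zeuthen--Segre formula.

The proofs do not use the two-dimensional case. We apply the reciprocity law for tame symbols to the family of translates $\Lambda+a\,df+b\,dg$ of the conormal variety $\Lambda$ of $X$. The use of such translates to compute vanishing cycles goes back to Ginsburg \cite{Gi}; see also \cite{Ma1,MRW}. We also use the idea of reading special fibers on the critical locus of $(f,g)$, found in P\l oski \cite{Pl} for the plane and in Delgado--Maugendre \cite{DM} for normal surfaces.

Section~2 defines the invariants. Section~3 compares the normal cones of $\omega$ and $d(fg)$. Section~4 contains the main theorem and the results on non-reduced curves, unfoldings and topological invariance.

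\section{Milnor numbers from conormal data}

Let $M$ be a small ball centered at $0\in\C^N$, and let $X\subset M$ represent a reduced germ of pure dimension $n\ge1$. Let $\Lambda\subset T^*M=M\times\C^N$ be the closure of the conormal bundle of $X_{\mathrm{reg}}$.

By a \textbf{conic cycle} we mean an integer combination of irreducible $N$-dimensional cones in $T^*M$ other than the zero section. Given such a cone $C$ and a general $j$-dimensional linear subspace $L\subset\PP^{N-1}$, the direct image of $\PP(C)\cdot(M\times L)$ is a $j$-cycle in $M$. We denote its multiplicity at $p$ by $\lambda_p^j(C)$, extend by linearity, and put
\[
\mu_p(C)=\sum_j(-1)^j\lambda^j_p(C).
\]

Let $\vartheta$ be a holomorphic $1$-form on $M$ whose restriction to each component of $X_{\mathrm{reg}}$ is non-zero. Consider the closure in $T^*M\times\PP^1$ of
\begin{equation}\label{deformation}
\{(\eta+\vartheta/u,\;u):\ \eta\in\Lambda,\ u\in\C^*\}.
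\end{equation}
Its fiber over $u=\infty$ is $\Lambda$. Its fiber over $u=0$, taken with multiplicities, is a conic cycle $C(\vartheta)$. By deformation to the normal cone \cite[Chapter 5]{Fu}, this is the normal cone in $\Lambda$ of the intersection of $\Lambda$ with the graph of $\vartheta$. It does not change if $\vartheta$ is multiplied by a non-zero constant.

\begin{definition}
The \textbf{Segre numbers} of $\vartheta$ at $p$ are $\lambda^j_p(\vartheta)=\lambda_p^j(C(\vartheta))$, and its \textbf{Milnor number} is $\mu_p(\vartheta)=\mu_p(C(\vartheta))$. For a function $h$ we write $\mu_p(h)=\mu_p(dh)$.
\end{definition}

When $X=M$, the $\lambda_p^j(\vartheta)$ are the Segre numbers of Gaffney and Gassler \cite{GG} of the ideal of coefficients of $\vartheta$, indexed by dimension. In particular $\lambda^0_p(\vartheta)$ counts, for general $\xi\in\C^N$, the solutions of $\vartheta=u\xi$ that tend to $p$ as $u\to0$. At an isolated zero the other Segre numbers vanish, and $\mu_p(\vartheta)$ is the colength of the ideal of coefficients.

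\begin{lemma}\label{flat}
Let $C$ be a conic cycle lying, near $p$, over a submanifold $S$ of dimension $s<N$. Assume that the fiber of its support over $p$ has dimension at most $N-s$. Then $\mu_p(C)=(-1)^sd$, where $d$ is the degree of the fiber of $C$ over a general point of $S$.
\end{lemma}

\begin{proof}
For $j<s$ a general $L$ misses the projectivized fiber over $p$. For $j>s$ the direct image vanishes for reasons of dimension. For $j=s$ it is $d\,[S]$.
\end{proof}

Denote by $\Eu_X$ the local Euler obstruction, and by $\chi_X$ the Euler characteristic weighted by $\Eu_X$. On $X_{\mathrm{reg}}$ we have $\Eu_X=1$. Let $F_h\subset X$ denote the Milnor fiber of $h|_X$ at the point $p$ under consideration.

\begin{proposition}[\cite{Ma1,LT}]\label{massey}
If $h(p)=0$, then $C(dh)$ is Lagrangian over a neighborhood of $p$, and
\[
\mu_p(h)=(-1)^{n-1}\big(\chi_X(F_h)-\Eu_X(p)\big).
\]
\end{proposition}

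\begin{proof}
Normalize characteristic cycles by $CC(\Eu_Y)=(-1)^{\dim Y}[T^*_YM]$. The formula of L\^e and Teissier \cite{LT}, which expresses $\Eu_Y(p)$ as the alternating sum of the polar multiplicities of $Y$, says that $\mu_p(CC(\Eu_Y))=\Eu_Y(p)$. By \cite[Theorem 2.10]{Ma1} (see also \cite[Theorem 1.2]{Ma2}), the exceptional divisor of the blow-up of $\Lambda$ along the graph of $dh$ is the projectivized characteristic cycle of the shifted vanishing cycles. That is, near $p$, $C(dh)$ is the characteristic cycle of the function $(-1)^{n-1}(\chi_X(F_h)-\Eu_X)$ on $\{h=0\}$.
\end{proof}

From now on $f,g$ are holomorphic on $M$, vanish at $0$, and are linearly independent on each component of $X$. We keep the notation $h_t$, $X_t$, $Z$, $\omega$ of the Introduction and write $\tau=f/g$. For $p\in Z$ we set
\[
\mu_p(f,g)=\mu_p(\omega),\qquad \kappa_p(t)=(-1)^{n-1}\big(\chi_X(F_{h_t})-\chi_X(F_k\cap X_t)\big),
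\]
where $k=h_{t'}$ with $t'\ne t$. The choice of $k$ is irrelevant, since these functions are proportional on $X_t$. If $X$, $X_t$ and $Z$ are ICIS of dimensions $n$, $n-1$ and $n-2$, then
\begin{equation}\label{kappaICIS}
\kappa_0(t)=\mu(X_t)+\mu(Z).
\end{equation}
As usual, the Milnor number of a zero-dimensional ICIS is its length minus one.

\begin{lemma}\label{product}
Let $p\in Z$.
\begin{enumerate}
\item For $t\ne t'$ we have $\mu_p(h_th_{t'})=\kappa_p(t)+\kappa_p(t')+(-1)^n\Eu_X(p)$.
\item The numbers $\mu_p(h_t)$ and $\kappa_p(t)$ are constant for $t$ outside a finite set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y'\subsetneq Y$ be analytic germs at $p$, with $Y$ irreducible and $Y^\circ=Y\setminus Y'$ smooth. Take a resolution of $Y$, isomorphic over $Y^\circ$, in which the preimages of $Y'$ and of $p$ are simple normal crossing divisors. Let $E_i$ be the components lying over $p$, and let $E_i^\circ\subset E_i$ be the set of smooth points of the preimage of $Y'$. If $h(p)=0$ and $h$ has no zeros on $Y^\circ$, then A'Campo's formula \cite{AC} gives
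\begin{equation}\label{acampo}
\chi(F_h\cap Y^\circ)=\sum_i\ord_{E_i}(h)\,\chi(E_i^\circ).
\end{equation}

(1) Put $h=h_t$ and $k=h_{t'}$. On $X\setminus\{hk=0\}$, the function $\Eu_X$ is a combination of characteristic functions of such sets $Y^\circ$. Since orders add under products, \eqref{acampo} yields
\[
\chi_X(F_{hk})=\chi_X(F_h\setminus X_{t'})+\chi_X(F_k\setminus X_t)=(-1)^{n-1}\big(\kappa_p(t)+\kappa_p(t')\big).
\]
Now apply Proposition~\ref{massey}.

(2) Decompose $\Eu_X$ on $X\setminus Z$ in the same way. If $\tau$ is constant on $Y^\circ$, the contribution of $Y^\circ$ is the same for all $t$ but one. Otherwise, choose the resolution so that the ideal $(f,g)$ becomes locally principal, of order $m_i$ along $E_i$. Then $\tau$ becomes a holomorphic map to $\PP^1$. For $t$ outside a finite set, $\tau^{-1}(t)$ is smooth and transverse to the divisor near the compact set $\bigcup E_i$, and the numbers $\chi(E_i^\circ\cap\tau^{-1}(t))$ do not depend on $t$. By \eqref{acampo}, the contributions of $Y^\circ$ to $\chi_X(F_{h_t})$ and $\chi_X(F_k\cap X_t)$ are, respectively,
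\[
\sum_im_i\,\chi\big(E_i^\circ\setminus\tau^{-1}(t)\big)\qquad\text{and}\qquad\sum_im_i\,\chi\big(E_i^\circ\cap\tau^{-1}(t)\big).\qedhere
\]
\end{proof}

We denote the generic values by $\mu_{p,\gen}$ and $\kappa_{p,\gen}$. The \textbf{bifurcation set} at $p$ is
\[
\B_p=\{t\in\PP^1:\ \mu_p(h_t)\ne\mu_{p,\gen}\}.
\]
By Lemma~\ref{product}, the right-hand side of \eqref{BF} equals
\begin{equation}\label{symmetric}
(-1)^n\Eu_X(p)+2\kappa_{p,\gen}+\sum_{t\in\PP^1}\big(\kappa_p(t)-\kappa_{p,\gen}\big).
\end{equation}
Thus neither side of \eqref{BF} depends on the generators of the pencil.

\section{Normal cones of a pencil}

\subsection{A reciprocity law}
Embed $\Lambda\times\C^2$ in $T^*M\times\C^2$ by
\[
(\eta,a,b)\longmapsto(\eta+a\,df+b\,dg,\;a,\;b),
\]
and let $\Sigma$ be the normalization of the closure of the image in $M\times\PP^N\times\PP^2$. The closure is analytic, because the image is defined by equations that are polynomial in the fiber coordinates. The space $\Sigma$ has dimension $N+2$, and the projection $\pi:\Sigma\to M$ is proper. On the open set $\Sigma^\circ$ where the covector is finite we have a proper map $q:\Sigma^\circ\to T^*M$. The group $\C^*$ acts on $\Sigma$ by scaling $(\eta,a,b)$. A change of generators of the pencil only changes $(a,b)$ linearly, and it preserves the function
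\[
H=af+bg.
\]
The Liouville form of $T^*M$ vanishes on $\Lambda$, so its pull-back by $q$ is
\[
\theta=a\,df+b\,dg.
\]
Although $a$ and $b$ have poles, $\theta$ is therefore holomorphic on $\Sigma^\circ$. It vanishes on the fibers of $\pi$.

Let $D$ be a prime divisor of $\Sigma$, and let $v\ne0$ be a meromorphic function on $D$. We define an $N$-cycle in $T^*M$ by
\[
\langle v\rangle_D=q_*\dv(v|_{D\cap\Sigma^\circ}).
\]
We call $D$ \textbf{essential} if $q(D\cap\Sigma^\circ)$ has dimension $N+1$. If $D$ is not essential then $\langle v\rangle_D=0$, since a principal divisor on a compact curve has degree zero. For meromorphic functions $v,v'$ that are non-zero on every component of $\Sigma$, we put
\[
\langle v,v'\rangle_D=\Big\langle\, v^{\ord_Dv'}\big/\,{v'}^{\ord_Dv}\,\Big\rangle_D .
\]
The function in brackets is the tame symbol, up to sign. We write $v\sim v_1$ if $v/v_1$ restricts to a non-zero constant on $D$. The cycle $\langle v,v'\rangle_D$ depends only on the classes of $v$ and $v'$ for this relation. It vanishes if $v'\sim1$ or $v'\sim v$.

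The following is a form of the classical reciprocity law for tame symbols; compare \cite[Theorem 2.4]{Fu}.

\begin{lemma}\label{reciprocity}
We have $\sum_D\langle v,v'\rangle_D=0$, where $D$ runs over the essential divisors.
\end{lemma}

\begin{proof}
Take a resolution of $\Sigma$ on which $v$ and $v'$ are locally monomials times units. There the divisors of all the tame symbols add up to zero. Indeed, by bimultiplicativity it suffices to check this when each function is a unit or a coordinate, and then it is immediate. Now push forward to $T^*M$. The exceptional divisors have images of dimension at most $N$, so they do not contribute.
\end{proof}

\begin{lemma}\label{residue}
Let $D$ be essential and let $e,k$ be generators of the pencil. Write $\theta=A\,de+B\,dk$, where $A,B$ are the corresponding linear forms in $a,b$, and put
\[
P=Ae,\qquad Q=Bk,\qquad m_0=\min(\ord_DP,\ord_DQ).
\]
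Then $m_0\le0$, and $\ord_D(e)\,P+\ord_D(k)\,Q$ has order greater than $m_0$ along $D$.
\end{lemma}

\begin{proof}
Let $z$ be a local equation of $D$ at a general point. Since $\theta=P\,de/e+Q\,dk/k$, we have
\[
\theta=\big(\ord_D(e)\,P+\ord_D(k)\,Q\big)\frac{dz}{z}+z^{m_0}\theta'
\]
with $\theta'$ holomorphic. If $m_0>0$, then $\theta$ restricts to zero on $D$. The image of $D$ in $T^*M$ would then be isotropic of dimension $N+1$, which is impossible. Hence $m_0\le0$, and the second assertion follows because $\theta$ has no pole.
\end{proof}

\subsection{Divisors at infinity}
Let $\D$ be the set of essential divisors along which $a$ or $b$ has a pole. It does not depend on the generators, and its elements are $\C^*$-invariant. By Lemma~\ref{residue}, it contains every essential divisor on which $f=g=0$. Since $\pi$ is proper, we may take $M$ so small that $\D$ is finite and each $D\in\D$ defines a non-empty irreducible germ along $\pi^{-1}(0)$. We say that $D\in\D$ is
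\begin{itemize}
\item \textbf{vertical} if $\tau|_D$ is a constant in $\PP^1$;
\item \textbf{polar} if $\tau|_D$ is not constant and $\pi(D)\not\subset Z$;
\item \textbf{moving} if $\tau|_D$ is not constant and $\pi(D)\subset Z$.
\end{itemize}
We write $C\doteq C'$ if the support of $C-C'$ has no point over $Z$. We shall apply Lemma~\ref{reciprocity} to the pair $a,b$ and to the pair
\[
u=\frac ga,\qquad r=\frac{af-bg}{af+bg}=\frac{2af}{H}-1 .
\]

\begin{lemma}\label{fixed}
To each vertical or polar divisor $D$ one can attach a fiber $h_{t_D}$ of the pencil and a conic cycle $J_D$, both independent of the generators, with the following properties.
\begin{enumerate}
\item If $t_D\in\{0,\infty\}$, then $\langle u,r\rangle_D\doteq0$.
\item If $t_D\in\C^*$, then $\langle u,r\rangle_D\doteq J_D$ and $\langle a,b\rangle_D\doteq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The vertical case.} Let $t=t_D$ be the value of $\tau$ on $D$. Put $e=h_t$ and let $k$ be another fiber, so that $\ord_De>\ord_Dk\ge0$. By Lemma~\ref{residue}, $P/Q$ has no pole along $D$, and
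\begin{equation}\label{PQ}
(P/Q)|_D=-\ord_Dk/\ord_De\in(-1,0].
\end{equation}

We claim that $\ord_DA<\ord_DB$. If $\ord_Dk>0$, this follows from $\ord_DP=\ord_DQ$. Suppose that $\ord_Dk=0$ and $\ord_DB\le\ord_DA$. Since $D\in\D$, the function $B$ has a pole, so $\theta/B=(A/B)\,de+dk$ restricts to zero on $D$. As $e|_D=0$, the function $k|_D$ is constant. This constant is zero because $D$ meets $\pi^{-1}(0)$, contradicting $\ord_Dk=0$. The claim is proved.

Define $J_D=\langle k/A,\,A/B\rangle_D$. Replacing $k$ by $k+ce$ replaces $(A,B)$ by $(A-cB,B)$, and we have $k+ce\sim k$ and $A-cB\sim A$. Rescaling $e$ or $k$ only introduces constants. So $J_D$ depends only on $D$.

If $t\in\{0,\infty\}$, take $\{e,k\}=\{f,g\}$. Then $r=\pm(P-Q)/(P+Q)\sim1$ by \eqref{PQ}, which gives (1). If $t\in\C^*$, take $k=g$. Then $a=A$ and $b=B-tA\sim a$, so $\langle a,b\rangle_D=0$. Moreover $af\sim Ak$ and $H=P+Q\sim Bk$. Since $A/B$ has a pole, we get $r\sim A/B$. As $u=k/A$, this gives (2).

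\emph{The polar case.} Neither $f$ nor $g$ vanishes identically on $D$, and both vanish on $D\cap\pi^{-1}(0)$, so both are non-constant on $D$. Let $m>0$ be the order of the pole of $(a,b)$, and let $z$ be a local equation of $D$. The form $z^m\theta=z^ma\,df+z^mb\,dg$ restricts to zero on $D$. Hence $\ord_Da=\ord_Db=-m$, and $df\wedge dg=0$ on $D$.

It follows that $(f,g)$ maps $D$ into a plane branch. Indeed, on a suitable resolution of $D$, the function $g$ is a monomial near each point over $0$, and $df\wedge dg=0$ forces $f$ to be a power series in the corresponding primitive monomial. By compactness finitely many branches suffice, and by irreducibility one does. After shrinking $M$, independently of the generators, we can write
\[
f=\varphi(w),\qquad g=\psi(w)\qquad\text{on }D.
\]
Here $(\varphi,\psi)$ is an injective parametrization of the branch, and $w$ is a holomorphic function on the normalization of $D$ that vanishes exactly over $Z$. Thus $\langle\rho(w)\rangle_D\doteq\ord_0(\rho)\langle w\rangle_D$ for every non-zero meromorphic function $\rho$ of the parameter.

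Since $\tau|_D$ is not constant, all fibers of the pencil have the same order $\alpha$ on the branch, except one which has a finite order $\beta>\alpha$. We take this fiber as $h_{t_D}$, and we define $J_D=m(\beta-\alpha)\langle w\rangle_D$. On $D$ we have
\[
\frac ba=-\frac{\varphi'}{\psi'},\qquad \frac1r=\frac{\varphi\psi'-\varphi'\psi}{(\varphi\psi)'} .
\]
In particular $\ord_Dr=0$. As $\ord_Du=m$, we get $\langle u,r\rangle_D=m\langle1/r\rangle_D$. The numerator of $1/r$ has order $\alpha+\beta-1$ at $w=0$. The denominator has order $\alpha+\beta-1$ if $t_D\in\{0,\infty\}$, and $2\alpha-1$ otherwise. In the latter case $\varphi'/\psi'$ has order zero, so $\langle a,b\rangle_D=m\langle b/a\rangle_D\doteq0$. This proves (1) and (2).
\end{proof}

\begin{lemma}\label{moving}
Let $D$ be moving, and put $m_D=\ord_Dg$ and $\ell_D=\ord_DH$. Then $m_D>0$, $\ell_D>0$ and $\ord_Da=\ord_Db=-m_D$. On $D$ we have $b/a=-\tau$, and $\tau$ is locally constant on the general fibers of $\pi|_D$.
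\end{lemma}

\begin{proof}
We have $\ord_Df=\ord_Dg>0$. By Lemma~\ref{residue}, $af$ and $bg$ have the same order $m_0\le0$, and $\ell_D>m_0$. Write
\[
\theta=ag\,d\tau+H\,\frac{dg}g .
\]
Since $\tau|_D$ is not constant, the part of $\theta$ tangent to $D$ has order exactly $m_0$. Hence $m_0=0$, and $\theta$ restricts to $ag\,d\tau$ on $D$. All the assertions follow, the last one because $\theta$ vanishes on the fibers of $\pi$.
\end{proof}

\subsection{Comparison of the cones}
Let $T\subset\PP^1$ be the finite set of the values $t_D$. Define the \textbf{jump cycles} and the \textbf{residual cycle} by
\[
J_t=\sum_{t_D=t}J_D,\qquad R(f,g)=\sum_{D\text{ moving}}\big\langle u^{-\ell_D}r^{-2m_D}\big\rangle_D .
\]

\begin{proposition}\label{cones}
For any generators $f,g$ of the pencil,
\begin{equation}\label{cone1}
C(\omega)\doteq C(d(fg))+\sum_{t\in\C^*}J_t+R(f,g).
\end{equation}
If moreover $0,\infty\notin T$, then
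\begin{equation}\label{cone2}
C(df)\doteq C(dg)+\sum_{D\ \mathrm{moving}}m_D\langle f/g\rangle_D .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{reciprocity} to $u,r$. An essential divisor outside $\D$ meets the normalization of $\Lambda\times\C^2$ and does not lie over $Z$. If $u$ or $r$ has non-zero order along it, it is a component of $\{a=0\}$, of $\{g=0\}$, or of one of the two line bundles $\{af\pm bg=0\}$ over the complement of $Z$. In the first two cases $r\sim1$, so there is no contribution.

Along $\{af+bg=0\}$ we have $\ord r=-1$, $\ord u=0$ and $a\,df+b\,dg=\omega/u$. Thus $(q,u)$ maps this divisor bimeromorphically onto the closure of \eqref{deformation} for $\vartheta=\omega$. Its contribution is $q_*\dv(1/u)=[\Lambda]-C(\omega)$. Along $\{af-bg=0\}$ we have $\ord r=1$, $\ord u=0$ and $a\,df+b\,dg=d(fg)/u$, so the contribution is $C(d(fg))-[\Lambda]$. Therefore
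\[
C(\omega)-C(d(fg))=\sum_{D\in\D}\langle u,r\rangle_D .
\]
Along a moving divisor, $\ord_Du=2m_D$ and $\ord_Dr=-\ell_D$ by Lemma~\ref{moving}. Together with Lemma~\ref{fixed}, this gives \eqref{cone1}.

Now apply Lemma~\ref{reciprocity} to $a,b$. In the same way, $\{b=0\}$ contributes $[\Lambda]-C(df)$ and $\{a=0\}$ contributes $C(dg)-[\Lambda]$. A moving divisor contributes $m_D\langle b/a\rangle_D=m_D\langle f/g\rangle_D$. The remaining terms are $\doteq0$ by Lemma~\ref{fixed}, and \eqref{cone2} follows.
\end{proof}

\section{The bifurcation formula}

The following example shows what can go wrong when a bifurcation value moves along the base locus.

\begin{example}
In $\C^3$ take $f=y^2+xz$ and $g=x$. The base locus is the $z$-axis, and $\B_{(0,0,t)}=\{t\}$. The coefficients of $\omega$ generate the ideal $(x,y)^2$, so $\mu_0(f,g)=-4$. On the other hand $\kappa_0(0)=1$, and $\kappa_0(t)=-1$ for $t\ne0$. By \eqref{symmetric}, the right-hand side of \eqref{BF} is $-1$.
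\end{example}

\subsection{The main theorem}
This is the only obstruction.

\begin{theorem}[Bifurcation formula]\label{main}
Let $(X,0)$ be a reduced analytic germ of pure dimension $n\geq1$. Let $f,g$ vanish at $0$ and be linearly independent on each component of $X$. The following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item There is a finite subset of $\PP^1$ containing $\B_p$ for all $p\in Z$ near $0$.
\item For all $p\in Z$ near $0$,
\[
\mu_p(f,g)=\mu_p(fg)+\sum_{t\in\C^*}\big(\kappa_p(t)-\kappa_{p,\gen}\big).
\]
\end{enumerate}
If they hold, then over a neighborhood of $0$ the cycle $C(\omega)$ is Lagrangian, and
\begin{equation}\label{cycleBF}
C(\omega)=C(d(fg))+\sum_{t\in T\cap\C^*}\big(C(d(h_tk))-C(d(k'k))\big),
\end{equation}
where $k,k'$ are two distinct fibers whose parameters are not in the finite set $T$.
\end{theorem}

\begin{proof}
We show that (a) and (b) both hold if there is no moving divisor, and that both fail otherwise. For $p\in Z$ write $j_t=\mu_p(J_t)$.

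\emph{Assume that there is no moving divisor.} Formula \eqref{cone2}, applied to any two fibers with parameters outside $T$, gives $\B_p\subset T$. This is (a). Formula \eqref{cone1} for the generators $h_t,h_{t'}$ and Lemma~\ref{product} give
\[
\mu_p(\omega)-(-1)^n\Eu_X(p)-\sum_{c\in T}j_c=\big(\kappa_p(t)-j_t\big)+\big(\kappa_p(t')-j_{t'}\big)
\]
for all $t\ne t'$. Hence $\kappa_p(t)-j_t$ is constant, that is, $j_t=\kappa_p(t)-\kappa_{p,\gen}$. Now \eqref{cone1} gives (b). Comparing \eqref{cone1} for the generators $h_t,k$ and $k',k$, we obtain $J_t\doteq C(d(h_tk))-C(d(k'k))$ for $t\in T$. This proves \eqref{cycleBF}, whose right-hand side is Lagrangian by Proposition~\ref{massey}.

\emph{Assume that there is a moving divisor.} Since (a) and (b) do not depend on the generators, we may suppose that $0,\infty\notin T$. Among the images in $M$ of the moving divisors choose one, $S$, of maximal dimension $s$. Then $0\in S\subset Z$, and $s\ge1$ because moving divisors are essential.

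Let $p$ be a general point of $S$, as close to $0$ as we wish. Then $S$ is smooth at $p$, and the only moving divisors with points over $p$ are those with image $S$. Replace each of them by a resolution on which $\tau$ is a holomorphic map to $\PP^1$. Over a small ball $V\subset S$ around $p$, these resolutions split into finitely many manifolds $D_i$, such that $\pi:D_i\to V$ is a proper submersion with connected fibers. Let $m_i,\ell_i>0$ be the integers attached by Lemma~\ref{moving} to the divisor from which $D_i$ comes.

By the same lemma, $\tau=t_i\circ\pi$ on $D_i$ for a non-constant holomorphic map $t_i:V\to\PP^1$. As $p$ is general, we may assume that
\[
t_i(p)\notin T\cup\{0,\infty\},\qquad dt_i(p)\ne0,
\]
and that the fibers of the cone $q_*[D_i]$ over $V$, which have dimension $N+1-s$, all have the same degree $d_i>0$.

For $t\in\C$, the divisor of $\tau-t$ on $D_i$ is the preimage of $\{t_i=t\}$. Near $p$, the set $\{t_i=t\}$ is a smooth hypersurface of $S$ if $t=t_i(p)$, and is empty otherwise. By Lemma~\ref{flat},
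\begin{equation}\label{delta}
\delta(t):=\sum_{D\text{ moving}}m_D\,\mu_p\big(\langle\tau-t\rangle_D\big)=(-1)^{s-1}\sum_{i:\,t_i(p)=t}m_id_i .
\end{equation}
Formula \eqref{cone2} for the generators $h_t,g$ gives $\mu_p(h_t)=\mu_p(g)+\delta(t)$ for $t\in\C\setminus T$. Thus $t_i(p)\in\B_p$. Since $t_i$ is not constant and $p$ can be varied, (a) fails.

The function $u^{-\ell_D}r^{-2m_D}$ is homogeneous of degree $\ell_D$ for the action of $\C^*$. On a cone of degree $d$, a homogeneous function of degree $\ell$ has a divisor of degree $\ell d$. Taking norms under $q$, we see that the fiber of $R(f,g)$ over a general point of $S$ has degree $\sum_i\ell_id_i$. By Lemma~\ref{flat},
\begin{equation}\label{muR}
\mu_p\big(R(f,g)\big)=(-1)^s\sum_i\ell_id_i .
\end{equation}
Passing to the generators $h_t,g$ leaves $a$, $u$ and $H$ unchanged, and replaces $r$ by $2ah_t/H-1$. Along a moving divisor, $2ah_t/H-1\sim r\,(\tau-t)/\tau$. Since $\delta(0)=0$, we get
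\[
\mu_p\big(R(h_t,g)\big)=\mu_p\big(R(f,g)\big)-2\delta(t).
\]
Therefore \eqref{cone1} gives, for every $t\in\C$,
\[
\mu_p(\omega)=\mu_p(h_tg)+\sum_{c\in T}j_c-j_t+\mu_p\big(R(f,g)\big)-2\delta(t).
\]
By Lemma~\ref{product}, it follows that $\kappa_p(t)-\kappa_{p,\gen}=j_t+2\delta(t)$. Taking $t=0$ in the last display, and using \eqref{delta} and \eqref{muR}, we conclude that
\[
\mu_p(f,g)-\mu_p(fg)-\sum_{t\in\C^*}\big(\kappa_p(t)-\kappa_{p,\gen}\big)=(-1)^s\sum_i(\ell_i+2m_i)d_i\ne0 .
\]
So (b) fails.
\end{proof}

Applying $\lambda_0^j$ to \eqref{cycleBF} gives a bifurcation formula for each Segre number of $\omega$.

\begin{corollary}\label{automatic}
Assume that, at every point of $Z\setminus\{0\}$, the space $X$ is smooth and $df\wedge dg|_X\ne0$. Then \eqref{BF} holds at the origin. In particular, if $X=\C^n$, $Z$ is an ICIS of codimension two and every $h_t$ has at most an isolated critical point, then
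\[
\mu_0(f,g)=\mu_0(fg)+\sum_{t\in\C^*}\big(\mu_0(h_t)-\mu_{0,\gen}\big).
\]
\end{corollary}

\begin{proof}
For $p\in Z\setminus\{0\}$ the set $\B_p$ is empty, so (a) holds. For the last assertion use \eqref{kappaICIS}.
\end{proof}

\subsection{Plane pencils with non-reduced fibers}
Let $f,g\in\C\{x,y\}$ be coprime, and write $\omega=G\,(P\,dx+Q\,dy)$ with $P,Q$ coprime. Let $\F$ be the foliation defined by $P\,dx+Q\,dy$, and let $\sum_\gamma n_\gamma\gamma$ be the divisor of $G$. The function $\tau$ is constant on each branch $\gamma$, so $\gamma$ is a separatrix of $\F$. Denote by $\mu_0(\F,\gamma)$ the multiplicity of $\F$ along $\gamma$ \cite{CLS}, and by $i_0$ the intersection number. Recall that $\mu_0(h)=1-\chi(F_h)$, whether or not $h$ is reduced.

\begin{corollary}
With this notation,
\begin{multline*}
\mu_0(\F)+\sum_\gamma n_\gamma\big(\mu_0(\F,\gamma)-1\big)\\
=\mu_0(fg)+\sum_{t\in\C^*}\big(\mu_0(h_t)-\mu_{0,\gen}-i_0(h_t/h_t^{\mathrm{red}},g)\big).
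\end{multline*}
\end{corollary}

\begin{proof}
Corollary~\ref{automatic} applies because $Z=\{0\}$. In general linear coordinates,
\[
\lambda_0^1(\omega)=\mult_0G,\qquad\lambda^0_0(\omega)=i_0(Q,GP)=\mu_0(\F)+i_0(Q,G).
\]
The definition of $\mu_0(\F,\gamma)$ gives $i_0(Q,\gamma)=\mu_0(\F,\gamma)+\mult_0\gamma-1$. So the left-hand side is $\mu_0(f,g)$. For $t\in\C$ we have $\kappa_0(t)=\mu_0(h_t)-1+i_0(h_t^{\mathrm{red}},g)$ and $i_0(h_t,g)=i_0(f,g)$. Since the generic fiber is reduced, the right-hand side is that of \eqref{BF}.
\end{proof}

\begin{example}
For $f=x^2+y^3$ and $g=x^2-y^3$, the foliation is given by $2y\,dx-3x\,dy$, and the left-hand side is $1$. The special fibers are $x^2$ and $y^3$, and the right-hand side is $15+(-1-2-3)+(-2-2-4)=1$.
\end{example}

\subsection{Universal unfoldings and semitame functions}
Let $X=\{\zeta_1=\cdots=\zeta_c=0\}\subset(\C^N,0)$ be an ICIS of dimension $n=N-c\ge2$. Smooth germs count as ICIS. Let $\Q$ be the cokernel of the Jacobian matrix of $(f,g,\zeta_1,\dots,\zeta_c)$, viewed as a map $\OO_X^N\to\OO_X^{c+2}$. Let $e_1,e_2\in\Q$ be the classes of the first two basis vectors, and put
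\[
\nu(f,g)=\dim_\C\Q\big/\OO_X(fe_1+ge_2).
\]
This number does not depend on the generators of the pencil. If $X=\C^n$ and $f,g$ are coprime, the map $(v_1,v_2)\mapsto gv_1-fv_2$ shows that
\[
\nu(f,g)=\dim_\C\frac{(f,g)}{(gf_{x_1}-fg_{x_1},\dots,gf_{x_n}-fg_{x_n})}.
\]
When finite, this is the dimension of the parameter space of Suwa's universal unfolding of $f/g$ \cite{Suwa}.

\begin{theorem}\label{suwa}
The number $\nu(f,g)$ is finite if and only if $Z$ is an ICIS of dimension $n-2$ and every $X_t$ is an ICIS of dimension $n-1$. In that case, if $\mu_{\gen}$ denotes the generic value of $\mu(X_t)$,
\[
\nu(f,g)=\mu(X)+\mu(Z)+2\mu_{\gen}+\sum_{t\in\PP^1}\big(\mu(X_t)-\mu_{\gen}\big).
\]
\end{theorem}

\begin{proof}
A point $p\ne0$ is in the support of $\Q/\OO_X(fe_1+ge_2)$ exactly when some $h_t|_X$ vanishes and is critical at $p$. If there is no such point, then $Z$ and the $X_t$ are ICIS of the stated dimensions. Conversely, assume that they are, and suppose that the support contains a branch $\gamma$. Then $\gamma\not\subset Z$, and $d\tau$ vanishes along $\gamma$. So $\tau$ is a constant $t$ on $\gamma$, and $X_t$ is singular along $\gamma$, a contradiction.

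For the formula we use two known results. First, consider an $l\times N$ matrix over a Cohen--Macaulay local ring whose ideal $I$ of maximal minors has the largest possible height $N-l+1$. Its cokernel is Cohen--Macaulay, and if the cokernel has finite length, this length is the colength of $I$ \cite{BR}. Second, if $Y$ and its hypersurface section $Y\cap\{k=0\}$ are ICIS, then $\mu(Y)+\mu(Y\cap\{k=0\})$ is the colength in $\OO_Y$ of the ideal of maximal minors of the Jacobian matrix of $k$ and the equations of $Y$ \cite{Le,Gr}. Together they give
\begin{equation}\label{LG}
\dim_\C\Q/h_t\Q=\mu(X_t)+\mu(Z),\qquad\dim_\C\Q/\OO_Xe_1=\mu(X)+\mu(X_\infty).
\end{equation}
In particular the support of $\Q$ has dimension at most one, so $\Q$ is zero or Cohen--Macaulay of dimension one.

Let $\gamma$ run over the branches of this support, and let $m_\gamma$ be the length of $\Q$ at the generic point of $\gamma$. If $\Q'\subset\Q$ has finite colength and $v\in\OO_X$ is non-zero on every $\gamma$, then \cite[Appendix A]{Fu}
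\begin{equation}\label{length}
\dim_\C\Q'/v\Q'=\sum_\gamma m_\gamma\ord_\gamma v.
\end{equation}
By \eqref{LG}, no fiber vanishes on $\gamma$. So all fibers have the same order $\alpha_\gamma$ on $\gamma$, except one which has a finite order $\beta_\gamma>\alpha_\gamma$. From \eqref{LG} and \eqref{length} we get
\begin{equation}\label{alphabeta}
\sum_\gamma m_\gamma\alpha_\gamma=\mu_{\gen}+\mu(Z),\qquad
\sum_\gamma m_\gamma(\beta_\gamma-\alpha_\gamma)=\sum_{t\in\PP^1}\big(\mu(X_t)-\mu_{\gen}\big).
\end{equation}

We may assume that $g$ is a generic fiber. For large $j$ we have $g^j(fe_1+ge_2)=ve_1$ with $v\in\OO_X$. Let $\varphi(w)$ and $\psi(w)$ be the pull-backs of $f$ and $g$ to the normalization of $\gamma$. The fiber of $\Q$ over the function field of $\gamma$ has basis $e_1$. Applying the Jacobian matrix to the tangent vector of $\gamma$ gives the relation $\varphi'e_1+\psi'e_2=0$ in this fiber. Therefore
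\[
\ord_\gamma\frac{v}{g^j}=\ord_0\frac{\varphi\psi'-\varphi'\psi}{\psi'}=(\alpha_\gamma+\beta_\gamma-1)-(\alpha_\gamma-1)=\beta_\gamma .
\]
Now compute the colength of $\OO_Xve_1$ in $\Q$ in two ways, using \eqref{length} with $\Q'=\OO_X(fe_1+ge_2)$ and with $\Q'=\OO_Xe_1$. We obtain
\[
\nu(f,g)=\dim_\C\Q/\OO_Xe_1+\sum_\gamma m_\gamma\beta_\gamma ,
\]
and the result follows from \eqref{LG} and \eqref{alphabeta}.
\end{proof}

As in the plane \cite{Sz}, we call $f/g$ \textbf{semitame} if $\mu(X_t)=\mu_{\gen}$ for all $t\in\C^*$.

\begin{corollary}
If $\nu(f,g)$ is finite, then
\[
\nu(f,g)\ge\mu(X)+\mu(Z)+\mu(X_0)+\mu(X_\infty),
\]
with equality exactly when $f/g$ is semitame. If moreover $X=\C^n$, then
\[
\mu_0(f,g)=\nu(f,g)+\mu(Z)+(-1)^n.
\]
\end{corollary}

\begin{proof}
By \eqref{LG} and \eqref{length}, $\mu(X_t)\ge\mu_{\gen}$ for all $t$, so the first assertion follows from Theorem~\ref{suwa}. For the second, combine that theorem with Corollary~\ref{automatic}, \eqref{symmetric} and \eqref{kappaICIS}.
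\end{proof}

\subsection{Topological invariance}
Two coprime pairs $(f,g)$ and $(\tilde f,\tilde g)$ on $(\C^n,0)$ are \textbf{topologically equivalent} if there is a germ of homeomorphism $\Phi$ of $(\C^n,0)$ with $\Phi(Z)=\tilde Z$ and $(\tilde f/\tilde g)\circ\Phi=f/g$. For plane pencils with reduced fibers, the invariance of $\mu_0(f,g)$ follows from the theorem of Camacho, Lins Neto and Sad \cite{CLS}.

\begin{corollary}
Let $(f,g)$ and $(\tilde f,\tilde g)$ be topologically equivalent. If one of them satisfies condition {\rm(a)} of Theorem~\ref{main}, then so does the other, and $\mu_0(f,g)=\mu_0(\tilde f,\tilde g)$. If $\nu(f,g)$ and $\nu(\tilde f,\tilde g)$ are finite, they are equal.
\end{corollary}

\begin{proof}
Let $U$ be a small ball around $p\in Z$. On $U\setminus Z$ we have $(\tilde f,\tilde g)\circ\Phi=v\cdot(f,g)$ for a continuous map $v:U\setminus Z\to\C^*$. This map is null-homotopic, since $Z$ has codimension two. Hence $\Phi$ lifts to the infinite cyclic coverings defined by $h_t$ on $U\setminus X_t$, and by another fiber $k$ on $(U\cap X_t)\setminus Z$.

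By the Milnor--L\^e fibration theorem, these coverings have the homotopy types of $F_{h_t}$ and $F_k\cap X_t$, and shrinking $U$ induces homotopy equivalences. Interleaving balls around $p$ with preimages of balls around $\Phi(p)$, we see that corresponding Milnor fibers have the same homology. So $\mu_p(h_t)$ and $\kappa_p(t)$ are preserved. Now apply Theorem~\ref{main}, and Theorem~\ref{suwa} together with \eqref{kappaICIS}.
\end{proof}

Without condition (a), the Milnor number of a pair is not a topological invariant. Hence no topological correction term extends \eqref{BF} to all pencils.

\begin{example}\label{nontop}
For $\sigma\in[0,1]$ consider the coprime germs on $(\C^3,0)$
\[
f_\sigma=z^2+yG,\qquad g=y,\qquad\text{where }G=y^2+\sigma x^2y+x^4 .
\]
We claim that these pairs are all topologically equivalent, while
\[
\mu_0(f_0,g)=5\qquad\text{and}\qquad\mu_0(f_\sigma,g)=3\quad\text{for }\sigma>0.
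\]

We have $\omega=y^2G_x\,dx+(y^2G_y-z^2)\,dy+2yz\,dz$. Its zero set is the $x$-axis, and at a general point of this axis the coefficients generate $(y,z)^2$. So $\lambda_0^2(\omega)=0$ and $\lambda_0^1(\omega)=4$. For general $c,c'$, the solutions of $\omega=u\,(dx+c\,dy+2c'dz)$ with $u\ne0$ are given by
\[
G_y=c\,G_x+(c'G_x)^2,\qquad z=c'yG_x,\qquad u=y^2G_x .
\]
These equations define a smooth curve parametrized by $x$, and $\lambda_0^0(\omega)$ is the order of $u$ on it. For $\sigma>0$ we find $y=-\sigma x^2/2+\cdots$ and $G_x=(4-\sigma^2)x^3+\cdots$, so $\lambda^0_0(\omega)=7$. For $\sigma=0$ we find $y=2cx^3+\cdots$ and $G_x=4x^3$, so $\lambda^0_0(\omega)=9$. This gives the stated Milnor numbers.

To trivialize the family we use a vector field of Kuo type. Put $\tau=z^2/y+G$ and
\[
V_1=x\partial_x,\qquad V_2=y\partial_y+\tfrac12z\partial_z,\qquad V_3=\tfrac12z\partial_z .
\]
The functions $B_i=y\,V_i(\tau)$ are $B_1=xyG_x$, $B_2=y^2G_y$ and $B_3=z^2$. Since $xG_x$ and $yG_y$ vanish simultaneously only for $x=y=0$, the common zero set of the $B_i$ is the $x$-axis. Off this axis define the smooth vector field
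\[
W=\sum_ic_iV_i,\qquad c_i=-\frac{x^2y^2\,\overline{B_i}}{|B_1|^2+|B_2|^2+|B_3|^2}.
\]
Then $W$ is tangent to $\{y=0\}$, and $(\partial_\sigma+W)\tau=0$.

By weighted homogeneity, $|x^2y|\le K(|xG_x|+|yG_y|)$ for a constant $K$ independent of $\sigma$, so the $c_i$ are bounded. Thus $|x|$, $|y|$ and $|z|$ change by bounded factors along trajectories, which therefore never reach the axis. Near a point $(x_0,0,0)$ with $x_0\ne0$ we have $c_i=O(|y|)$, and so $W=O(|y|+|z|)$. Consequently the flow of $\partial_\sigma+W$, extended by the identity on the $x$-axis, consists of homeomorphisms. They preserve $\tau$, which proves the claim.
\end{example}

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975), 233--248.

\bibitem{BR} D. A. Buchsbaum and D. S. Rim, \emph{A generalized Koszul complex. II. Depth and multiplicity}, Trans. Amer. Math. Soc. \textbf{111} (1964), 197--224.

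\bibitem{CLS} C. Camacho, A. Lins Neto and P. Sad, \emph{Topological invariants and equidesingularization for holomorphic vector fields}, J. Differential Geom. \textbf{20} (1984), 143--174.

\bibitem{DM} F. Delgado and H. Maugendre, \emph{Pencils and critical locus on normal surfaces}, arXiv:1601.01647.

\bibitem{FFMR} M. Falla Luza, A. Fern\'andez-P\'erez, D. Mar\'in and R. Rosas, \emph{Indices of holomorphic foliations and the bifurcation conjecture}, arXiv:2508.10708.

\bibitem{FGRS} A. Fern\'andez-P\'erez, E. R. Garc\'ia Barroso, M. Ribeiro and N. Saravia-Molina, \emph{The $k$-th Milnor and Tjurina numbers: conjectures and a bifurcation formula for pairs}, arXiv:2611.20173.

\bibitem{FGS} A. Fern\'andez-P\'erez, E. R. Garc\'ia Barroso and N. Saravia-Molina, \emph{On Milnor and Tjurina numbers of pairs of holomorphic function germs}, arXiv:2607.13717.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

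\bibitem{GG} T. Gaffney and R. Gassler, \emph{Segre numbers and hypersurface singularities}, J. Algebraic Geom. \textbf{8} (1999), 695--736.

\bibitem{Gi} V. Ginsburg, \emph{Characteristic varieties and vanishing cycles}, Invent. Math. \textbf{84} (1986), 327--402.

\bibitem{Gr} G.-M. Greuel, \emph{Der Gau\ss-Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten}, Math. Ann. \textbf{214} (1975), 235--266.

\bibitem{GLM} S. M. Gusein-Zade, I. Luengo and A. Melle-Hern\'andez, \emph{On the topology of germs of meromorphic functions and its applications}, arXiv:math/9905127.

\bibitem{Le} L\^e D. T., \emph{Calculation of Milnor number of isolated singularity of complete intersection}, Funct. Anal. Appl. \textbf{8} (1974), 127--131.

\bibitem{LT} L\^e D. T. and B. Teissier, \emph{Vari\'et\'es polaires locales et classes de Chern des vari\'et\'es singuli\`eres}, Ann. of Math. \textbf{114} (1981), 457--491.

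\bibitem{Ma1} D. B. Massey, \emph{Critical points of functions on singular spaces}, Topology Appl. \textbf{103} (2000), 55--93.

\bibitem{Ma2} D. B. Massey, \emph{Perverse cohomology and the vanishing index theorem}, arXiv:math/0007047.

\bibitem{MRW} L. G. Maxim, J. I. Rodriguez and B. Wang, \emph{A Morse theoretic approach to non-isolated singularities and applications to optimization}, arXiv:2002.00406.

\bibitem{Pl} A. P\l oski, \emph{On special values for pencils of plane curve singularities}, Univ. Iagel. Acta Math. \textbf{42} (2004), 7--13.

\bibitem{ST} D. Siersma and M. Tib\u{a}r, \emph{On the vanishing cycles of a meromorphic function on the complement of its poles}, arXiv:math/9905108.

\bibitem{Suwa} T. Suwa, \emph{Unfoldings of meromorphic functions}, Math. Ann. \textbf{262} (1983), 215--224.

\bibitem{Sz} A. Szawlowski, \emph{Milnor number of pairs and pencils of plane holomorphic germs}, Bull. Soc. Math. France \textbf{143} (2015), 283--299.

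\end{thebibliography}

\end{document}
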